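# Exact crossover to single-file subdiffusion for a tracer in a dense gas of run-and-tumble particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a hardcore tracer, active or passive, in a one-dimensional gas of non-interacting run-and-tumble particles (RTPs). Simulations by Banerjee, Jack and Cates showed that a dense gas cages the tracer, and left its later motion open. We solve this problem in the high-density limit, with proofs that start from the microscopic dynamics. The variance of the caged tracer grows first as $t$, then as $t^{3/2}$, and then as $t^{1/2}$. In the last regime the displacement is Gaussian and has the passive single-file amplitude, for both kinds of tracer. We obtain the full crossover function and the onset time, including its prefactor. This time is exponentially large in the density, and four times longer for an active tracer than for a passive one.

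## 1. Introduction

A tagged Brownian particle that cannot pass its neighbours has a variance proportional to $\sqrt t$ [1]. The amplitude depends on the initial state [2,3]. It is known for all files that obey macroscopic fluctuation theory [3,4], and this approach also extends to driven tracers [5]. For active particles there are results on a single RTP in a dense passive lattice gas [6], on files of active Brownian particles [7], and on steady states of jamming RTPs [8].

Banerjee, Jack and Cates (BJC) [9] simulated eight combinations of tracer and environment. We address the two with an environment of non-interacting RTPs, called *AAN* (active tracer) and *APN* (passive tracer). Their collision rule has no force balance, since a single particle can block arbitrarily many. At low density BJC recovered the passive law. At their highest density they could not reach a $\sqrt t$ regime, and they suggested that the variance might eventually approach the passive curve from below. We know of no later solution of either case.

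The closest analytical work is that of Granek, Kafri and Tailleur [10]. Using an adiabatic expansion, they found $t^{3/2}$ growth for an asymmetric, *penetrable* tracer driven by the forces of an RTP bath. Their model has neither caging nor a single-file regime.

Let $\rho$ be the density, $v$ the speed and $\gamma$ the flip rate, and set $m=\rho v/2\gamma$. Our main results, for large $m$, are as follows.

(i) Both tracers reach a Gaussian $\sqrt t$ regime with the passive amplitude.

(ii) This regime sets in at $\gamma t_*=2e^{2m}/m^2$ for *AAN*, and at a quarter of that time for *APN*.

(iii) The crossover follows one explicit function, which approaches the passive curve from below.

(iv) Before the crossover there is a diffusive regime and then a superdiffusive one, both with explicit amplitudes.

These statements hold as $m\to\infty$, uniformly over times from exponentially shorter than $t_*$ to exponentially longer. We do not treat $t\to\infty$ at fixed $m$.

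Sec. 2 defines the model and Sec. 3 recalls two reference problems. Sec. 4 states and proves the main theorem. A discussion and a summary follow in Secs. 5 and 6, and three calculations are placed in appendices.

## 2. Model and Observables

### 2.1 Dynamics

We set $v=\gamma=1$, so that $m=\rho/2$. Particle $j\ne0$ starts at $x_j=j/\rho$, and the tracer at $X=0$. The orientations $\sigma_j=\pm1$, $j\in\mathbb Z$, are independent, initially unbiased, and flip at rate one.

A particle is *stuck* if it is at $X$ and points towards the tracer. Stuck particles move with the tracer, and the others move at velocity $\sigma_j$. Let $n^\pm$ count the stuck particles on the right and left, and call a side *idle* if it has none. The tracer obeys

$$\dot X=a^+\mathbf 1\{n^+=0\}-a^-\mathbf 1\{n^-=0\}.\tag{1}$$

For *AAN*, $a^\pm=\mathbf 1\{\sigma_0=\pm1\}$.

For *APN*, a Brownian step is much longer than an RTP step when the time step is small, so the tracer obstructs RTPs only when squeezed between them. The two gases therefore run freely except when they meet head on. This is (1) with $a^\pm=\mathbf 1\{n^\mp>0\}$, where $X$ marks a point of the gap containing the Brownian tracer. The width of that gap will prove irrelevant. We take these continuous-time versions of the rules of [9] as the definition of the model.

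Let $W_j(s,u)=\int_s^u\sigma_j$. A right particle obeys Skorokhod's reflection formula

$$x_j(u)=W_j(s,u)+\max\Big\{x_j(s),\ \max_{s\le u'\le u}\,[X(u')-W_j(s,u')]\Big\}.\tag{2}$$

This defines a gas for any continuous wall path, and is increasing in that path. The *push* on the particle is $x_j(u)-x_j(0)-W_j(0,u)$. Let $L^+$ be the total push on the right gas, $L^-$ its mirror image on the left, and $A=L^+-L^-$.

A *state* $\zeta$ lists the orientations and the distances from $X$. Let $N^\pm(y)$ count the particles within distance $y$ on each side. The state is *$Q$-regular* if

$$|N^\pm(y)-\rho y|\le Q(1+y)^{0.6}\quad\text{for all }y\ge0 .$$

The initial state is $m$-regular. The *pinned copy* started at a given time has the same state and the same later flips as the true system, but its tracer is held fixed.

### 2.2 Conventions

Throughout, $m\to\infty$ and times are at most $e^{3m}$. We write $f\simeq g$ if $f/g\to1$, and use $C,\beta$ for positive constants. A quantity is *polynomial* if it is at most $m^C$. Both $f\prec g$ and $f=O_\prec(g)$ mean $|f|\le m^Cg$.

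An event is *negligible* if its probability is $O(e^{-Cm})$ for every $C$. Our estimates are uniform, so $e^{O(m)}$ such events can be discarded together, including inside expectations of variables of size $e^{O(m)}$. Bounds on random quantities are meant outside a negligible event.

We use two standard tools.

- **Freedman's inequality** [11]. A martingale starting at zero, with jumps at most $b$ and predictable quadratic variation at most $V$, exceeds $x$ in modulus with probability at most $2\exp[-x^2/(2V+2bx/3)]$. It is therefore $\prec b+\sqrt V$.
- **The Mecke formula** [12]. For a Poisson process $\eta$ of intensity $\lambda$, $\ \mathbb E\sum_{z\in\eta}f(z,\eta)=\int\mathbb Ef(z,\eta+\delta_z)\,\lambda(dz)$.

The process $W_j+\sigma_j/2$ is a martingale with unit jumps at unit rate. Hence a free particle travels at most $m\sqrt T$ in time $T$.

## 3. Review of Two Reference Problems

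### 3.1 The passive file

For equispaced Brownian particles with the matching diffusivity $D=1/2$, the late-time variance is [2,3]

$$\xi\sqrt t,\qquad \xi=\frac1{\rho\sqrt\pi}.$$

### 3.2 RTPs at a pinned wall

An RTP at a pinned wall remains stuck until it flips [13]. Its invariant measure $\nu$ has density $1/2$ for each orientation, plus an atom of mass $1/2$ at the stuck state.

Let $\Pi$ be the law under which the two sides are independent Poisson processes of intensity $\rho\nu$, with $\sigma_0$ independent and unbiased. It is invariant under the pinned dynamics, whose semigroup we call $P_T$. Under $\Pi$ the mean number stuck on each side is $m$.

We need the rate of approach to $\nu$. For a particle in state $z$ at distance $y$, set $\hat y=y$ if it points inwards and $\hat y=y+1$ otherwise. Define

$$g(y,T)=e^{-T}I_0\big(\sqrt{T^2-y^2}\big).$$

**Lemma 1.** *A particle stuck at a pinned wall is stuck a time $T$ later with probability $g(0,T)$. Let $T\ge m^3$, $1\le r\le\sqrt T$ and $y\le T/4$. On the window of distances up to $r$, a particle started at $z$ has $\nu$-density*

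$$q_T(z,z')=2g(\hat y,T)+O(r^2T^{-3/2}),\qquad g=O(T^{-1/2}),\quad\partial_yg=O(T^{-1}).\tag{3}$$

*For a $Q$-regular state with $Q$ polynomial, summing over the particles on one side that start within $m\sqrt T$ of the window gives*

$$\sum_jq_T(z_j,z')=\rho(1+\delta)+O_\prec(r^2/T),\qquad\delta\prec T^{-0.2},\tag{4}$$

*where $\delta$ does not depend on $z'$.*

The proof is in Appendix A.

## 4. Results for Active and Passive Tracers in a Dense Active Gas

### 4.1 Main result

Let $p=1/2$ for *AAN* and $p=1$ for *APN*. Define

$$2D_0=\frac{p\,e^{-m}}m,\qquad t_*=\frac{e^{2m}}{2p^2m^2},$$

$$F(\tau)=\sqrt{\frac\pi{2\tau}}\int_0^\tau\! du\int_0^\infty\! dx\,\Big[e^{x+u}\,\mathrm{erfc}\Big(\frac x{2\sqrt u}+\sqrt u\Big)\Big]^2.$$

**Theorem.** *In both cases, uniformly for $e^{1.1m}\le t\le e^{2.1m}$,*

$$\boxed{\ \mathrm{Var}\,X(t)\simeq2D_0\min(t,t_*)+\xi\sqrt t\,F(t/t_*).\ }\tag{5}$$

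*If also $t\ge t_*/m$, the first term is of lower order, and $X(t)/\sqrt{\mathrm{Var}\,X(t)}$ converges in law to a standard Gaussian. The function $F$ increases strictly from 0 to 1, with*

$$F(\tau)\sim\tfrac43(\sqrt2-1)\,\tau\quad(\tau\to0),\qquad F(\tau)=1-\frac{\ln\tau}{\sqrt{2\pi\tau}}+O(\tau^{-1/2})\quad(\tau\to\infty).\tag{6}$$

Within this range of times there are thus three regimes.

| Times | Variance |
|---|---|
| $t\ll t_*/m^2$ | $2D_0t$ |
| $t_*/m^2\ll t\ll t_*$ | $\frac43(\sqrt2-1)\,\xi\,t^{3/2}/t_*$ |
| $t\gg t_*$ | $\xi\sqrt t$ |

The proof first shows that the tracer moves only in rare escapes (Sec. 4.2) and computes their statistics (Sec. 4.3). We then prove a linear relation between $X$ and the push imbalance $A$ (Sec. 4.4) and solve for the response of the gas (Sec. 4.5). Those two steps hold up to a stopping time, which Sec. 4.6 removes.

### 4.2 Caging

A slowly moving wall keeps the gas regular, even if its path depends on the particles.

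**Lemma 2.** *Let $Q,c\ge1$ be polynomial and start from a $Q$-regular state. There is a polynomial $Q'$, depending only on $Q$ and $c$, for which the following holds outside one negligible event. For every $T$ and every 1-Lipschitz wall path with*

$$|X(u)-X(u')|\le c\,(1+|u-u'|)^{0.3}\quad\text{on }[0,T],\tag{7}$$

*the state at time $T$ is $Q'$-regular and $L^\pm(T)=mT+O_\prec((1+T)^{0.8})$.*

The proof is in Appendix B.

Next, fix a time $s$ and a level $b\ge X(s)$. The *$b$-gas* is the right gas given by (2) with the wall fixed at $b$ from time $s$.

**Lemma 3.** *Let $B=\max(b,\max_{[s,u]}X)$ and $a\ge B-X(u)$. If a particle of the $b$-gas is stuck throughout $[u-a,u]\subset[s,u]$, the true tracer cannot move right at time $u$. In particular, $\max_{[s,u]}X-X(s)$ is at most the time in $[s,u]$ for which the right side of the pinned copy started at $s$ is idle. The mirror statements also hold.*

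*Proof.* By (2), the true particle is at most $B-b$ to the right of its counterpart, so $x_j(u-a)\le B$. It then points inwards for a time $a\ge B-X(u)$. Since $|\dot X|\le1$, formula (2) gives $x_j(u)=X(u)$, so it is stuck. For the second claim, take $b=X(s)$ and $a=0$ at the times when $X$ equals its running maximum. ∎

**Lemma 4.** *For every polynomial $Q$ there are polynomial $c_0,\theta\ge2m$ such that, from any $Q$-regular state and for any polynomial $\theta'\ge\theta$:*

*(a) $X$ is constant on $[\theta,\theta']$ except with probability $\prec e^{-m}$;*

*(b) outside a negligible event, the oscillation of $X$ is at most $c_0$ on $[0,\theta']$ and at most $2m$ on $[\theta,\theta']$.*

*Proof. Step 1: the pinned copy.* By Lemma 1 there is a polynomial time $\theta_0(Q)$ after which the expected number stuck on each side lies in $[m-1,m+1]$. The particles are independent. Hence the probability that none has a given property is at most $e^{-\lambda}$, where $\lambda$ is the expected number that have it.

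Fix $k$, and choose a constant $w$ with $g(0,T)\le1/(2k^2)$ for $T\ge w$. Take $k$ times in $[\theta_0,\theta']$ spaced by at least $w$. By Bonferroni's inequality, the expected number of right particles stuck at one or more of them is at least

$$k(m-1)-(m+1)/4\ge(k-1)m .$$

If the idle time in $[\theta_0,\theta']$ exceeds $m$, such $k$-tuples of idle times have total measure at least one. By Markov's inequality this has probability at most $\theta'^ke^{-(k-1)m}$. As $k$ is arbitrary, the event is negligible. Lemma 3 now gives the first half of (b), with $c_0=2(\theta_0+m)$.

*Step 2: blocking.* By Lemma 2, the true states up to $\theta'$ are regular with a polynomial constant independent of $\theta'$. So are the initial states of all $b$-gases with $b-X(s)\le c_0+1$. Let $Q''$ be a common constant, put $h=\theta_0(Q'')+1$, and consider the slots $J_i=[ih,(i+1)h]$.

Consider the $b$-gases started at $ih$ with $b-X(ih)\in m^{-1}\mathbb Z\cap[0,c_0+1]$, together with their analogues on the left. Call $J_{i+1}$ *sound* if, for every $u\in J_{i+1}$, each of these gases has a particle stuck throughout $[u-2/m,u]$. It suffices to test polynomially many intervals of length $3/m$. For each, the expected number of suitable particles is at least $(m-1)e^{-3/m}\ge m-4$. Given a regular state at $ih$, the slot is therefore unsound with probability $\prec e^{-m}$.

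Let $\bar X_i=\max_{J_i}X$. In a sound slot $J_{i+1}$, apply Lemma 3 with $b$ the first grid level at or above $\max_{[ih,u]}X$. It shows that the tracer cannot move right within $1/m$ of this maximum. Thus $\bar X_{i+1}\le\bar X_i$, and there is no rightward motion above $\bar X_i-1/m$.

*Step 3: arrest.* Suppose that $J_{i+1}$ and $J_{i+2}$ are sound and that the tracer moves right in $J_{i+1}$. It is then below $\bar X_i-1/m$, and cannot pass that level again in these two slots. Hence $\bar X_{i+2}\le\bar X_i-1/m$. The same argument applies to leftward motion and minima.

Along sound slots, therefore, any motion reduces the oscillation per slot by $1/m$ within two slots. A tracer at rest throughout one slot stays at rest in the next. After $n_0=\lceil2mc_0\rceil+4$ consecutive sound slots it must be at rest. This proves (a), with $\theta=\lceil m\rceil(n_0+1)h$.

Finally, divide $[0,\theta]$ into $\lceil m\rceil$ groups of $n_0+1$ slots. Each group fails to contain a slot of rest with conditional probability $\prec e^{-m}$, so failure of all of them is negligible. If the tracer rests throughout $J_i$, the true state at $(i+1)h$ equals that of the pinned copy started at $ih$. Step 1, applied to all these copies, bounds their later idle time up to $\theta'$ by $m$ on each side. Lemma 3 completes (b). ∎

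We now fix the parameters, in the following order.

1. Let $c=c_0+1$, where $c_0$ is given by Lemma 4 for $m$-regular states.
2. Let $Q\ge m$ be given by Lemma 2 for an $m$-regular start and the constant $2c$.
3. Using Lemma 2, choose $Q\le Q_1\le Q_2$ so that pinned evolution takes $Q$-regular states to $Q_1$-regular ones, and these to $Q_2$-regular ones.
4. Let $\theta$ be given by Lemma 4 for $Q_2$.

Let $S$ be the first time at which the state ceases to be $Q$-regular or equality occurs in (7), capped at $e^{2.1m}$. By Lemma 2, stopping through loss of regularity is negligible.

### 4.3 Statistics of an escape

Write $N^\pm=N^\pm(6\theta)$, evaluated at time zero. Only these particles can reach the tracer before time $3\theta$.

**Lemma 5.** *Under $\Pi$, the tracer moves before $3\theta$ with probability $\prec e^{-m}$. For $T\in\{\theta,2\theta\}$ and $\Delta=X(\theta+T)-X(\theta)$,*

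$$\mathbb E_\Pi\Delta^2\simeq2D_0T,\qquad\mathbb E_\Pi[\Delta N^+]\simeq-\tfrac p2\,me^{-m}T .$$

*Proof.* The trajectories of the pinned copy form a stationary Poisson process. The copy agrees with the true system until the first time $U$ at which one of its sides is idle. A side is idle at time zero with probability $e^{-m}$. By the Mecke formula it becomes idle at rate $me^{-m}$. This gives the first claim.

The same formula gives the law $\mathbb P_u$ conditional on the right side becoming idle at time $u$. All right trajectories stuck at $u$ are deleted, and one trajectory leaving the wall at $u$ is added. Everything else is unchanged. We study $G=\Delta\,\mathbf 1\{U=u\}$ under $\mathbb P_u$.

Consider a time interval of length $a$ at distance $s$ from $u$. Apart from the added trajectory, the number of right particles stuck throughout it is Poisson, with mean

$$me^{-a}\,[1-g(0,s)]\ge\beta me^{-a}\min(s,1).$$

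On the left the mean is $me^{-a}$. Lemma 3 gives $|G|\le I^++I^-$, where $I^\pm$ are the idle times of the copy in $[u,3\theta]$. Moreover

$$\mathbb E_u(I^\pm)^4\le4\int_0^{3\theta}s^3e^{-\beta m\min(s,1)}\,ds=O(m^{-4}).\tag{8}$$

Let $m^{-1/2}\le\epsilon\le1$. Testing a grid of intervals of length $2\epsilon$ shows that, except with probability $\prec e^{-\beta m\epsilon}$, the copy has three properties on $[0,3\theta]$:

- its right side is not idle before $u-\epsilon$;
- after $u+\epsilon$, every interval of length $\epsilon$ has a right particle stuck throughout it;
- every interval of length $\epsilon$ has a left particle stuck throughout it.

Suppose also that $U=u$. The second part of Lemma 3 gives $0\le X\le\epsilon$. Its first part then shows that $X$ never moves left and is constant after $u+2\epsilon$.

First take $\epsilon=1$. Up to an exponentially small probability, $G$ depends only on $\sigma_0$ and the trajectories within distance 4 of the wall at time $u$, and it vanishes unless $\theta-2\le u\le\theta+T$. The same argument, conditional on idleness at time zero, shows that $U=0$ contributes $O_\prec(e^{-(1+\beta)m})$.

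Now take $\epsilon=m^{-1/2}$ and $\theta\le u\le\theta+T-1$. With probability tending to one, the added particle was stuck during $[u-\epsilon,u)$, so $U=u$. The tracer then starts to move with limiting probability $p$. The nearest incoming particle is at distance $E/m$, where $E$ is a unit exponential. With probability tending to one, neither it, nor any closer right particle, nor $\sigma_0$ flips before $u+2\epsilon$. The tracer therefore advances by $E/2m$ and stops. With the uniform integrability supplied by (8),

$$\mathbb E_uG\simeq\frac p{2m},\qquad\mathbb E_uG^2\simeq\frac p{2m^2}.$$

Under $\mathbb P_u$ we have $N^+-\mathbb E_\Pi N^+=1-m+N'$, where $N'$ is a centred Poisson count. When the left side becomes idle instead, only $N'$ is present. By the locality just shown, only trajectories with mean number $O(m)$ contribute to $\mathbb E_u[GN']$, up to an exponentially small error. Cauchy–Schwarz and (8) bound this term by $O(m^{-1/2})$.

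Integrate over $u$ and over both sides at rate $me^{-m}$. Since $\mathbb E_\Pi\Delta=0$ by symmetry, both formulas follow. ∎

### 4.4 A force–velocity law

Let $\Delta X$ and $\Delta A$ denote increments over $[\theta,2\theta]$. For the pinned copy, $\mathbb E_\Pi[\Delta A\,N^+]$ equals the mean push $m\theta$. The true value differs by $O_\prec(e^{-m})$. Define

$$\mu=-\frac{\mathbb E_\Pi[\Delta X\,N^+]}{\mathbb E_\Pi[\Delta A\,N^+]}\simeq\frac p2e^{-m},\qquad R=X+\mu A,\qquad\Psi(\zeta)=\mathbb E_\zeta[R(2\theta)-R(\theta)].$$

The function $\Psi$ depends only on $\sigma_0$ and the particles in the window of radius $6\theta$. It is odd under reflection, and $\Psi\prec1+N^++N^-$. The choice of $\mu$ and Lemma 5 give

$$\mathbb E_\Pi\Psi=\mathbb E_\Pi[\Psi N^\pm]=0,\qquad\mathbb E_\Pi|\Psi|\prec e^{-m}.\tag{9}$$

Thus $\Psi$ has no linear response to the density on either side, and this makes it relax quickly.

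**Lemma 6.** *Let $\zeta,\zeta'$ be $Q_1$-regular states whose corresponding distances differ by $O_\prec(1)$, with arbitrary orientations. Then*

$$P_T\Psi(\zeta)\prec e^{-m}(1+T)^{-0.4},\qquad P_T\Psi(\zeta)-P_T\Psi(\zeta')\prec e^{-m}(1+T)^{-0.7}.$$

*Proof.* Lemma 4(a) gives $\Psi\prec e^{-m}$ on $Q_2$-regular states. This proves both bounds for polynomial $T$, so we may assume that $T$ exceeds a large power of $m$. Discard the particles that start farther than $m\sqrt T$ from the window.

On one side, let $f_j=q_T(z_j,\cdot)$, let $p_j$ be its mass in the window, and let $\Lambda=\mathbb E_\Pi N^+$. The density for finding exactly $n$ particles there, at $w_1,\dots,w_n$, is

$$\prod_j(1-p_j)\sum_{j_1,\dots,j_n\ \mathrm{distinct}}\ \prod_{l=1}^n\frac{f_{j_l}(w_l)}{1-p_{j_l}} .$$

Under $\Pi$ it is $\rho^ne^{-\Lambda}$. Values $n>m\Lambda$ are negligible under both laws. Since $f_j,p_j\prec T^{-1/2}$, dropping the denominators and the requirement of distinct indices costs a factor $1+O_\prec(T^{-1/2})$. By (4), the ratio of the two densities is $(1+\delta)^ne^{-\Lambda\delta}[1+O_\prec(T^{-1/2})]$. The bias of $\sigma_0$ is at most $e^{-2T}$. The window therefore has density

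$$1+\delta^+(N^+-\Lambda)+\delta^-(N^--\Lambda)+O_\prec(T^{-0.4}),\qquad\delta^\pm\prec T^{-0.2},\tag{10}$$

relative to $\Pi$. The first bound follows from (9).

For the second, change the $O_\prec(\sqrt T)$ relevant particles one at a time. Changing particle $j$ alters $P_T\Psi$ by

$$\int(f_j'-f_j)(z)\ \mathbb E[\Psi(\eta+\delta_z)-\Psi(\eta)]\ \nu(dz),$$

where $\eta$ is the content of the window without $j$. By (3), $f_j'-f_j$ is a constant of size $O_\prec(T^{-1})$ plus an error $O_\prec(T^{-3/2})$. Estimate (4) holds for every intermediate state, so $\eta$ has density $1+O_\prec(T^{-0.2})$ relative to $\Pi$.

Under $\Pi$, the Mecke formula and (9) show that the bracket integrates to zero, while its modulus integrates to $O_\prec(e^{-m})$. Each change thus costs $O_\prec(e^{-m}T^{-1.2})$. Summing over $j$ proves the bound. ∎

We now use a corrector, as in the method of Kipnis and Varadhan [14], but build it from the pinned dynamics. Put

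$$\chi=\sum_{l<n}P_{l\theta}\Psi,\qquad n=\lceil e^{1.5m}/\theta\rceil .$$

For states as in Lemma 6, $\chi\prec1$ and $\chi(\zeta)-\chi(\zeta')\prec e^{-0.55m}$.

Let $\zeta_i$ be the true state at $u_i=i\theta$. Let $\zeta'_{i+1}$ be the state at $u_{i+1}$ of the pinned copy started at $u_i$. Identically,

$$\Psi(\zeta_i)=[\chi(\zeta_i)-\chi(\zeta_{i+1})]+[\chi(\zeta_{i+1})-\chi(\zeta'_{i+1})]+[\chi(\zeta'_{i+1})-P_\theta\chi(\zeta_i)]+P_{n\theta}\Psi(\zeta_i).$$

Sum this over a period of length $T$ before $S$.

- The first bracket telescopes.
- The second is $\prec e^{-0.55m}$, and vanishes unless the tracer moves during $[u_i,u_{i+1}]$. By Lemma 4(a) and Freedman's inequality, applied separately to even and odd $i$, there are $O_\prec(1+e^{-m}T)$ such blocks.
- The third is a martingale difference of size $O_\prec(e^{-0.55m})$.
- The last term is $O_\prec(e^{-1.6m})$.

Define $d_i=R(u_{i+2})-R(u_{i+1})-\Psi(\zeta_i)$ for $u_i<S$, and $d_i=0$ otherwise. Incomplete blocks contribute $O_\prec(1)$. Hence, for $u'\le u\le S$ and $T=u-u'$,

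$$R(u)-R(u')=\sum_{u'\le u_i<u}d_i+O_\prec\big(1+e^{-0.55m}\sqrt T+e^{-1.55m}T\big).\tag{11}$$

The even $d_i$ and the odd $d_i$ are each martingale differences. They satisfy $d_i\prec1$, and given the past up to $u_i$, both $|d_i|$ and $d_i^2$ have means $\prec e^{-m}$. Equation (11) is thus a precise form of the law $\dot X=-\mu\dot A+\text{noise}$.

### 4.5 Response of the gas

Let $\ell=1/(4\mu m)$, so that $2\ell^2\simeq t_*$ and $1/\ell\prec e^{-m}$. With $\varphi_s$ the centred Gaussian density of variance $s$, define

$$H(x,s)=\frac1\ell\int_0^\infty e^{-r/\ell}\varphi_s(x+r)\,dr,\qquad\psi(x,s)=\int_x^\infty H(x',s)\,dx',\qquad K(s)=2\ell H(0,s).$$

Both $H$ and $\psi$ solve the heat equation $\partial_s=\frac12\partial_x^2$, and $H-\ell H'=\varphi_s$. It follows that

$$\partial_sH(0,s)=H'(0,s)/2\ell=2\mu m\,H'(0,s).\tag{12}$$

Also $|\partial_x^kH|\le C\ell^{-1}s^{-k/2}$ for $k\le2$, with Gaussian decay for $x\gg\sqrt s$. The kernel $K$ decreases from 1 and is at most $C\ell/\sqrt s$.

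Fix $t\ge1$ and work on the event $t\le S$, where $X\prec t^{0.3}$. Put $s_0=\lceil t^{0.6}\rceil$ and $s=t+s_0-u$. For a right particle let $\hat x_j=x_j+(1+\sigma_j)/2$. This equals $X$ when the particle is stuck, and jumps by $-\sigma_j$ at a flip. Therefore

$$d\psi(\hat x_j,s)=dM_j-H(X,s)\,dL_j+\big[\psi(\hat x_j-\sigma_j,s)-\psi+\sigma_j\psi'-\tfrac12\psi''\big]du .$$

Here $L_j$ is the push, and $M_j$ is a martingale with jumps of modulus $\int_{x_j}^{x_j+1}H$ at rate one.

Sum over $j>0$ and subtract the mirror identity for the left gas. Call the resulting martingale $M$, stopped at $S$. Regularity bounds the remaining terms as follows.

- The brackets are third-order Taylor remainders and contribute $O_\prec(\sqrt t/\ell)$.
- The initial sums cancel up to $O_\prec(\sqrt t/\ell)$, because the initial positions are symmetric.
- The final sums are $\prec(\sqrt{s_0}+|X|)^2/\ell\prec t^{0.6}/\ell$.
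- Linearising $H(\pm X,s)$ in $X$ costs $O_\prec(t^{0.6}/\ell)$, since $\dot L^\pm\le2n^\pm\prec1$.

Thus

$$M=\int_0^tH(0,s)\,dA+\int_0^tXH'(0,s)\,d(L^++L^-)+O_\prec(t^{0.6}/\ell).$$

Split the second integral into blocks of length $s_0$. Its integrand is $\prec t^{0.3}/(\ell\sqrt s)$, and its oscillation on a block is $\prec(s_0^{0.3}+t^{0.3}s_0/s)/(\ell\sqrt s)$. By Lemma 2, replacing $d(L^++L^-)$ with $2m\,du$ costs

$$O_\prec\big(t^{0.8}s_0^{-0.2}+t^{0.5}s_0^{0.3}+t^{0.3}s_0^{0.5}\big)/\ell=O_\prec(t^{0.68}/\ell).$$

In the first integral write $dA=(dR-dX)/\mu$ and integrate the $dX$ term by parts. By (12), the two integrals containing $X\,du$ cancel. Since $H(0,s)/\mu=\rho K(s)$,

$$K(s_0)X(t)=\int_0^tK(s)\,dR-M/\rho+O_\prec(t^{0.68}/\ell).$$

Insert (11) and sum by parts, using the monotonicity of $K$ and $\int_0^tK\le C\ell\sqrt t$. This gives

$$K(s_0)X(t)=J-M/\rho+O_\prec\big(1+e^{-0.55m}\sqrt t\big),\qquad J=\sum_{u_i<t}K(t+s_0-u_i)\,d_i .\tag{13}$$

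Here $K(s_0)\to1$, because $s_0\ll\ell^2$.

The predictable quadratic variation of $M$ grows at a rate equal to the sum of its squared jump sizes. By regularity this sum is $2\rho\int_0^\infty H^2dx+O_\prec(t^{0.3}/\ell^2)$. Removing the time shift $s_0$ costs $O_\prec(t^{1.1}/\ell^2)$. Hence

$$\frac{\langle M\rangle}{\rho^2}=V(t)+O_\prec(e^{-2m}t^{1.3}),\qquad V(t)=\frac2\rho\int_0^t\!ds\int_0^\infty\! H^2dx=\xi\sqrt t\,F\Big(\frac t{2\ell^2}\Big).\tag{14}$$

The last equality is shown in Appendix C.

### 4.6 Removal of the stopping time

Suppose that equality occurs in (7) for times $u'<u\le S$, and let $T=u-u'$. We exclude three ranges of $T$.

*Polynomial $T$.* If $u'\le\theta+1$, apply Lemma 4(b) from time zero. Otherwise apply it from $\lfloor u'-\theta\rfloor$. In either case the increment is at most $c_0<c$.

*Intermediate $T\le e^{1.9m}$.* Write $X=R-\mu A$. Equation (11), Freedman's inequality and Lemma 2 give

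$$X(u)-X(u')\prec1+\sqrt{e^{-m}T}+e^{-1.55m}T+e^{-m}T^{0.8}.$$

The last three terms are exponentially smaller than $T^{0.3}$. Equality is therefore impossible once $T$ exceeds a large power of $m$.

*Large $T\ge e^{1.9m}$.* Freedman's inequality and (14) give $M\prec e^{0.525m}$. Likewise $J\prec1+(e^{-m}\int K^2)^{1/2}\prec e^{m/2}$. Using (13) at all integer times, $X\prec e^{0.525m}$ up to $S$, whereas $T^{0.3}\ge e^{0.57m}$.

Thus $S=e^{2.1m}$ outside a negligible event. In particular the gap between the two gases stays $O_\prec(1)$. Equation (13) therefore also holds for the Brownian tracer of case *APN*.

### 4.7 Tracer variance and distribution

By symmetry $\mathbb EX=0$. Throughout the range of the theorem, $1+e^{-1.1m}t$ is exponentially smaller than the right side of (5). We may thus drop the errors in (13) and (14), and $\mathbb EM^2/\rho^2$ contributes $V(t)$.

In $\mathbb E[Md_i]$ only the increment of $M$ over $[u_i,u_{i+2}]$ matters. That increment is $\prec t^{1/4}/\ell$, and $\mathbb E|d_i|\prec e^{-m}$. So $\mathbb E[MJ]\prec e^{-2m}t^{5/4}$, which can also be dropped.

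It remains to find $\mathbb EJ^2$. Let $\Psi_2(\zeta)=\mathbb E_\zeta\Delta^2$, with $\Delta$ as in Lemma 5. On $Q_2$-regular states $\Psi_2\prec e^{-m}$. Choose a polynomial $T_0$ for which (10) is $1+o(1)$. If $u_i\ge T_0+\theta$, Lemma 4(a) shows that $\zeta_i$ agrees with the pinned copy started at $u_i-T_0$, except with probability $\prec e^{-m}$. Hence

$$\mathbb E\Psi_2(\zeta_i)=(1+o(1))\,\mathbb E_\Pi\Delta^2+O_\prec(e^{-2m}).$$

Since $d_i=X(u_{i+2})-X(u_{i+1})+O_\prec(e^{-m})$, Lemma 5 gives

$$\mathbb Ed_i^2\simeq2D_0\theta,\qquad\mathbb E(d_i+d_{i+1})^2\simeq4D_0\theta .$$

Neighbouring $d_i$ thus have covariance $o(D_0\theta)$. More distant ones are uncorrelated, and the initial blocks contribute $O_\prec(e^{-m})$. Therefore

$$\mathbb EJ^2\simeq2D_0\int_0^tK(s+s_0)^2\,ds .$$

For $t\le t_*/m$ the kernel tends to one uniformly, and this is $\simeq2D_0t$. For $t\ge t_*/m$, use (6), the bound $K\le\min(1,C\ell/\sqrt s)$, and the identity

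$$2D_0t_*=\sqrt{2\pi}\;\xi\sqrt{t_*}/m .$$

They show that both $\mathbb EJ^2$ and $2D_0\min(t,t_*)$ are $O(m^{-1/2})V(t)$. Finally, (6) and the continuity of $F$ allow $2\ell^2$ to be replaced by $t_*$ uniformly. This proves (5).

For $t\ge t_*/m$ we have shown that $X(t)=-M/\rho+o(\sqrt V)$ in mean square. The martingale $M/(\rho\sqrt V)$ has uniformly vanishing jumps, and its predictable quadratic variation tends to one in probability. By the martingale central limit theorem [15] it converges to a standard Gaussian. With Appendix C, this proves the theorem. ∎

## 5. Further discussion of caging and superdiffusion

The tracer is released when the last stuck particle on one side turns away. This happens at rate $me^{-m}$ per side and allows a step of mean length $1/\rho$. A passive tracer always takes the step, because the cluster on its other side follows it. An active tracer takes it only if it points the right way. The two mobilities therefore differ by a factor two, and the onset times by a factor four. This agrees qualitatively with the stronger localisation of the active tracer seen in [9].

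A density difference produces the drift $\frac12\mu(\rho^--\rho^+)$. In equilibrium, the Einstein relation would require $2D_0=\mu$. Here $2D_0/\mu\simeq2/m$, so the escapes supply very little noise for the mobility they provide. Slow density fluctuations of the gas can then dominate before the gas builds up a restoring force. Their $t^{-1/2}$ correlations give the $t^{3/2}$ law, by the long-time-tail mechanism of [10].

The kernel $K(s)=e^{s/2\ell^2}\mathrm{erfc}\sqrt{s/2\ell^2}$ is familiar from fractional Langevin descriptions of passive files [16,17]. What is new here is its derivation from a jamming dynamics without force balance, together with its time scale and the strength of the noise.

Evaluating $t_*$ at $\rho=10$, the highest density used for these cases in [9], gives about $1.8\times10^3$ for *AAN* and $4.4\times10^2$ for *APN*. Since $m=5$ is only moderately large, these figures are indicative. By (6), the approach to the passive curve is also very slow. This suggests that the amplitude slightly below $\xi$ reported in [9] at $\rho=5$ is a finite-time effect, although our theorem does not decide that question.

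## 6. Summary

We have determined the motion of active and passive hardcore tracers in a dense gas of non-interacting RTPs, for times between $e^{1.1m}$ and $e^{2.1m}$. The variance is given by (5). It passes through diffusive and superdiffusive regimes and then joins the passive single-file law from below. This proves the high-density form of the scenario suggested by BJC, and supplies its time scale and shape. The limit $t\to\infty$ at fixed density, and the amplitudes for their hardcore active environments, are not settled here.

## Appendix A. Proof of Lemma 1

Let $f_\pm(y,T)$ be the expectation of a smooth test function for a particle that starts at distance $y$, pointing outwards ($+$) or inwards ($-$). The backward equations are

$$(1+\partial_T+\partial_y)f_-=f_+,\qquad(1+\partial_T-\partial_y)f_+=f_- .$$

A stuck particle does not move, so $\partial_yf_-(0,T)=0$. Hence $f_-$ solves $(\partial_T^2+2\partial_T-\partial_y^2)f_-=0$ with a Neumann condition. The fundamental solution on the line is $\frac12g\,\mathbf 1\{|y|<T\}$, and the method of images applies.

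Put $g_N=g(y-y',T)+g(y+y',T)$. Insert the initial data $f_-$ and $\partial_Tf_-=f_+-f_--\partial_yf_-$, and integrate the last term by parts. For an inward start and $y+y'<T$, the $\nu$-density is

- $g_N$ at an outward state;
- $(1+\partial_T+\partial_{y'})g_N$ at an inward state with $y'>0$;
- $2g(y,T)$ at the stuck state.

The last value gives the return probability $g(0,T)$. For an outward start, apply $1+\partial_T+\partial_y$.

The differentiable large-argument expansion of $I_0$ gives

$$|\partial_y^k\partial_T^lg|\le C_{kl}\,T^{-(1+k+2l)/2}e^{-\beta y^2/T}\qquad(|y|\le T/2).$$

Since $g_N$ is even in $y'$, Taylor expansion yields (3).

For (4), integrate $2g$ by parts against $N^\pm(y)$ and use $\int_0^T2g\,dy=1-e^{-2T}$. The regularity error is at most $CQ\int|\partial_yg|(1+y)^{0.6}dy\le CQT^{-0.2}$. The shift from $y$ to $\hat y$ and the cutoff cost $O_\prec(T^{-1/2})$. ∎

## Appendix B. Proof of Lemma 2

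It suffices to treat the right side, with $X(0)=0$. Couple each orientation to an independent stationary one until they first agree, and identify them afterwards. This takes time at most $m^2$, and by (2) it changes each position and push by $O_\prec(1)$. We may therefore take the orientations stationary. We may also take $T$ and $y$ to be integers. For $y>e^{6m}$, regularity follows directly from the bounded speed.

**Counts.** Put $\omega(w)=2c(1+w)^{0.3}$. If $x$ is an integer within distance one of $X(T)$, the wall lies between the paths $x\pm\omega(T-u)$. By monotonicity and a union bound, it suffices to count the particles with $x_j(T)\le x+y$ for these deterministic walls, where $|x|\le\omega(T)$.

Let $Z_w=y-W(T-w,T)$, which is a free RTP started at $y$. Let $\mathcal A$ be the event that $Z_w\ge\pm\omega(w)$ for all $w\le T$. Let $\kappa$ be the first time this fails, capped at $T$. By (2), the mean count is

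$$\mathbb E[N_0(x+Z_T);\mathcal A],$$

where $N_0$ is the initial counting function, extended by zero to negative arguments.

Put $\Omega=\mathbb E\,\omega(\kappa)$ and $B=y+1+2\Omega$. The process $Z$ is within $1/2$ of a martingale with unit variance rate, and $Z\ge-\omega(\kappa)$ up to time $\kappa$. Optional stopping therefore gives $\mathbb E|Z_{\kappa'}|\le B$ for every stopping time $\kappa'\le\kappa$.

For $w\ge B^2$, let $\kappa'$ be the smaller of $\kappa$ and the first time that $|Z|=\sqrt w$. That level is reached with probability at most $B/\sqrt w$. Also $\mathbb E\kappa'\le\mathbb E(|Z_{\kappa'}|+\frac12)^2\le CB\sqrt w$. Hence

$$\mathbb P(\kappa>w)\le CB/\sqrt w .$$

Integration gives $\Omega\le CcB^{0.6}$. With the definition of $B$, this implies $B\prec1+y$ and $\Omega\prec(1+y)^{0.6}$.

Off $\mathcal A$ we have $|Z_\kappa|\le\omega(\kappa)$, so optional stopping gives $\mathbb E[Z_T;\mathcal A]=y+O(\Omega)$. On $\mathcal A$, both $|x|$ and the negative part of $Z_T$ are at most $\omega(\kappa)$. By regularity of $N_0$ and Jensen's inequality, the mean count is

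$$\rho y+O(\rho\,\Omega+QB^{0.6})=\rho y+O_\prec((1+y)^{0.6}).$$

The count is a sum of independent indicators, so its fluctuation is $\prec\sqrt{1+y}$. This proves regularity.

**Push.** Let $Y_j=\max_{u\le T}[-W_j(0,u)]$. By (2), $L^+(T)$ lies between the two sums

$$\sum_j\big(Y_j-x_j(0)\pm\omega(T)\big)_+ .$$

Their means are

$$\mathbb E\int_0^{(Y\pm\omega(T))_+}N_0(y)\,dy=m\,\mathbb EY^2+O_\prec((1+T)^{0.8}).$$

For a pinned wall under $\Pi$, the mean push is exactly $mT$. Formula (2) expresses the same mean as $m\,\mathbb EY^2+O(m\sqrt{1+T})$, where the error comes from the particles stuck initially. Hence $\mathbb EY^2=T+O(\sqrt{1+T})$.

Finally, only $O_\prec(\sqrt{1+T})$ terms contribute to either sum. They are independent and each is $O_\prec(\sqrt{1+T})$. The fluctuation is therefore $\prec(1+T)^{3/4}$. ∎

## Appendix C. The crossover function

Completing the square gives

$$H(\ell x,2\ell^2u)=\frac1{2\ell}\,e^{x+u}\,\mathrm{erfc}\Big(\frac x{2\sqrt u}+\sqrt u\Big).$$

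Substitution into the definition of $V$ gives the last equality in (14), with $\tau=t/2\ell^2$.

We can also write $H(x,s)=\mathbb E\,\varphi_s(x+\ell E)$, where $E$ is a unit exponential. For $x\ge0$ this increases strictly to $\varphi_s(x)$ as $\ell\downarrow0$. Since $\frac2\rho\int_0^t\int_0^\infty\varphi_s^2=\xi\sqrt t$, the function $F$ increases strictly to one.

For small $\tau$, rescale $x$ by $2\sqrt u$ and use $\int_0^\infty\mathrm{erfc}^2=(2-\sqrt2)/\sqrt\pi$. This gives the first part of (6).

For large $\tau$, square $H-\ell H'=\varphi_s$ and integrate:

$$\int_0^\infty H^2dx=\int_0^\infty\varphi_s^2\,dx-\ell H(0,s)^2-\ell^2\int_0^\infty H'^2\,dx .$$

The last term is $O(\min(s^{-1/2},\ell^2s^{-3/2}))$, so its time integral is $O(\ell)$. Also $H(0,s)\le1/2\ell$, and $H(0,s)^2=(2\pi s)^{-1}[1+O(\ell^2/s)]$ for $s\ge\ell^2$. Hence

$$V(t)=\xi\sqrt t-\frac\ell{\pi\rho}\ln\tau+O(\ell/\rho).$$

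Dividing by $\xi\sqrt t=\sqrt{2\tau/\pi}\;\ell/\rho$ gives the second part of (6). ∎
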